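\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fac}{Fac}
\newcommand{\modC}{\mathbf{mod}}
\newcommand{\projC}{\mathbf{proj}}
\newcommand{\silt}{\operatorname{silt}_2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ibr}{I_{\rm br}}
\newcommand{\Ist}{I_{\rm st}}
\newcommand{\Iher}{I_{\rm her}}

\title{The exact range of the reduction theorem for $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
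Eisele, Janssens and Raedschelders showed that the support $\tau$-tilting modules over a finite-dimensional algebra $A$ correspond bijectively to those over $A/I$ if $I$ is generated by central elements of the radical. We characterize all ideals $I$ for which this conclusion holds. If $A/I$ is tame, or more generally has a dense $g$-fan, it holds exactly when $I$ annihilates all stable $A$-modules. For arbitrary $A$, central elements may be replaced by normal elements which commute with the vertex idempotents. In general there is no largest ideal for which the reduction works. There is, however, a largest one for which it works in all factor algebras, and we identify it. We end with an application to blocks of group algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Adachi, Iyama and Reiten \cite{AIR}, the support $\tau$-tilting modules over a finite-dimensional algebra $A$ parametrize its two-term silting complexes and its functorially finite torsion classes. Their $g$-vectors span the cones of a fan, the $g$-fan of $A$. A standard first step in computing them is the reduction theorem of Eisele, Janssens and Raedschelders \cite[Section 4]{EJR}: neither the $g$-vectors nor the mutation quiver change on passing to $A/I$, provided that $I\subseteq (Z(A)\cap\rad(A))\cdot A$.

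This theorem has been developed in two directions. Kimura \cite{Kim} extended it to noetherian algebras, and Gnedin \cite{Gn} and Fushimi \cite{Fu} treated longer silting complexes under change of a commutative base ring. In these results the reduction still comes from the center. In the other direction, Asai \cite{AsS} explained the theorem by the fact that $I$ annihilates all bricks. Demonet, Iyama, Reading, Reiten and Thomas \cite{DIRRT} proved that the common annihilator $\Ibr(A)$ of all bricks is the largest ideal whose removal preserves the lattice of \emph{all} torsion classes. This gives the optimal reduction theorem when $A$ is $\tau$-tilting finite. We will see that it is not optimal in general, even for gentle algebras.

Our first result gives necessary and sufficient conditions, for every finite-dimensional algebra over any field. Stability is meant in the sense of King \cite{King}.

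\begin{theorem}[see Theorem~\ref{main}]
For an ideal $I\subseteq\rad(A)$ the following are equivalent.
\begin{enumerate}
\item[(a)] Reduction modulo $I$ induces a bijection on basic support $\tau$-tilting modules.
\item[(b)] $A$ and $A/I$ have the same $g$-fan.
\item[(c)] $I$ annihilates every $A$-module which is stable for some weight in the closure of the $g$-fan of $A/I$.
\item[(d)] Every integral weight which admits a stable $A$-module admits one annihilated by $I$.
\item[(e)] $\Ext^1_A(X,Y)=0$ for every two-term simple-minded collection $X\oplus Y[1]$ of $A/I$.
\end{enumerate}
If they hold, then the mutation quivers agree as well.
\end{theorem}

We call such an ideal \emph{negligible}. The sufficiency of (c) and (d) is a short deduction from Asai's description of the chambers of $A$ \cite{AsW}. For the necessity of (c) we show that the stable modules in question are quotients or submodules of $A/I$-modules.

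In applications one usually reduces to a tame algebra, and then the answer is particularly simple. Let $\Ist(A)\supseteq\Ibr(A)$ be the common annihilator of all stable modules. Recall that $z\in A$ is \emph{normal} if $zA=Az$.

\begin{theorem}[see Theorems~\ref{dense} and~\ref{normal}]
The ideal $\Ist(A)$ is negligible. It contains every normal element of $\rad(A)$ which commutes with a complete set of primitive orthogonal idempotents. If the $g$-fan of $A/I$ is dense, then $I$ is negligible if and only if $I\subseteq\Ist(A)$.
\end{theorem}

Example~\ref{gentle} is a gentle algebra with $\Ibr(A)=0$ and $\Ist(A)=\rad^2(A)\neq0$. Results on quotients by a \emph{regular} normal element were announced in \cite{Gn}. The radical of a finite-dimensional algebra contains no regular elements.

By analogy with \cite{DIRRT}, one would expect every algebra to have a largest negligible ideal. This is false. It becomes true if we ask that $I$ remain negligible in all factor algebras, as the ideals of \cite{EJR} and \cite{DIRRT} do.

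\begin{theorem}[see Theorems~\ref{nolargest} and~\ref{hereditary}]
There is an $18$-dimensional monomial algebra in which a sum of negligible ideals is not negligible. Every algebra has a largest ideal which is negligible in all of its factor algebras. It is the intersection, over all integral weights $\theta$, of the ideals which are maximal among the annihilators of $\theta$-stable modules.
\end{theorem}

This last ideal can be strictly larger than $\Ist(A)$ (Example~\ref{strict}). Our criteria involve infinitely many conditions in general, and this cannot be avoided: negligibility is not a constructible condition on the structure constants (Example~\ref{constructible}).

For blocks of group algebras we obtain a criterion in terms of characters.

\begin{theorem}[see Theorem~\ref{blocks}]
Let $N$ be a normal $p$-subgroup of a finite group $G$. A $p$-block of $G$ has the same $g$-fan as its image in the group algebra of $G/N$ if its irreducible Brauer characters vanish outside $C_G(N)$. The converse holds if $N$ has a complement in $G$.
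\end{theorem}

\section{Preliminaries}

Let $k$ be a field and $A$ a finite-dimensional $k$-algebra with $l$ simple modules. We write $\modC_A$ for the category of finite-dimensional right modules and $\projC_A$ for the subcategory of projective ones. Paths are composed from left to right. For a vertex $i$ of a quiver, $e_i$, $P_i$ and $S_i$ denote the corresponding idempotent, projective module and simple module.

\subsection{Two-term silting complexes}

A map $\alpha\colon P\to Q$ in $\projC_A$ is regarded as a two-term complex in degrees $-1$ and $0$. Its \emph{$g$-vector} is $[Q]-[P]\in K_0(\projC_A)$. It is \emph{rigid} if every chain map to its shift by one is null-homotopic. As in \cite[Section 3]{EJR}, this means that
\begin{equation}\label{falpha}
f_\alpha\colon \End_A(Q)\times\End_A(P)\to\Hom_A(P,Q),\qquad (g,h)\mapsto g\alpha+\alpha h
\end{equation}
is surjective. A rigid complex is \emph{silting} if it generates $\mathcal K^b(\projC_A)$ as a thick subcategory. Let $\silt A$ be the set of isomorphism classes of basic two-term silting complexes. Taking $H^0$ identifies it with the set of basic support $\tau$-tilting modules \cite{AIR}.

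For $T\in\silt A$, let $C(T)\subseteq K_0(\projC_A)_{\mathbb R}$ be the closed cone spanned by the $g$-vectors of its indecomposable summands, and let $C^\circ(T)$ be its interior. These cones and their faces form the \emph{$g$-fan} $\Sigma(A)$. We write $\overline{\Sigma}(A)$ for the closure of their union, and call $\Sigma(A)$ \emph{dense} if this is the whole space. Let $(\cT_T,\cF_T)$ be the torsion pair with $\cT_T=\Fac H^0(T)$.

\begin{theorem}[\cite{AIR,DIJ}]\label{basic}\leavevmode
\begin{enumerate}
\item A two-term rigid complex is determined by its $g$-vector and lies in $\operatorname{add}T$ for some $T\in\silt A$. It can be chosen so that its two terms have no common summand.
\item The $g$-vectors of the indecomposable summands of $T\in\silt A$ form a basis of $K_0(\projC_A)$. The sets $C^\circ(T)$ are pairwise disjoint, and each facet of $C(T)$ lies in $C(T')$ for some $T'\neq T$.
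\item The map $T\mapsto\cT_T$ is an isomorphism of posets from $\silt A$ to the set of functorially finite torsion classes. The Hasse quiver of this poset is the mutation quiver.
\item \cite[Theorem 3.1]{DIJ} For any torsion class $\mathcal U\subsetneq\cT_T$ there is a $T'\in\silt A$ with $\mathcal U\subseteq\cT_{T'}\subsetneq\cT_T$. The same holds with all inclusions reversed.
\end{enumerate}
\end{theorem}

\subsection{Stable modules}

A \emph{weight} is an element $\theta\in K_0(\projC_A)_{\mathbb R}$. It is \emph{integral} if it lies in $K_0(\projC_A)$. We evaluate weights on modules by $[P](X)=\dim_k\Hom_A(P,X)$. A module $X\neq0$ is \emph{$\theta$-stable} if $\theta(X)=0$ and $\theta(V)<0$ for all submodules $0\neq V\subsetneq X$. It is \emph{stable} if it is $\theta$-stable for some $\theta$. Stable modules are bricks.

Let $\cT_\theta$ consist of the modules such that $\theta$ is positive on all their non-zero quotients. Let $\cF_\theta$ consist of those such that $\theta$ is negative on all their non-zero submodules. The first part of the next theorem goes back to \cite{BST,Yu}.

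\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{AsW}}]\label{chambers}\leavevmode
\begin{enumerate}
\item If $\theta\in C^\circ(T)$, then $(\cT_\theta,\cF_\theta)=(\cT_T,\cF_T)$ and there is no $\theta$-stable module.
\item If $\theta$ is rational and there is no $\theta$-stable module, then $\theta\in C^\circ(T)$ for some $T\in\silt A$.
\end{enumerate}
\end{theorem}

\subsection{Simple-minded collections}

Objects $L_1,\dots,L_l$ form a \emph{simple-minded collection} if they generate $\mathcal D^b(\modC_A)$ as a thick subcategory, each $\End(L_i)$ is a division ring, and $\Hom(L_i,L_j[m])=0$ whenever $m<0$, or $m=0$ and $i\neq j$. The collection is \emph{two-term} if each $L_j$ lies in $\modC_A$ or in $\modC_A[1]$.

\begin{theorem}[\cite{KY,BY,AsS}]\label{smc}
For $T\in\silt A$, let $\mathcal H_T\subseteq\mathcal D^b(\modC_A)$ consist of the objects $L$ with $\Hom(T,L[m])=0$ for all $m\neq0$. Then $\Hom(T,-)\colon\mathcal H_T\to\modC_{\End(T)}$ is an equivalence. Taking the simple objects of $\mathcal H_T$ is a bijection from $\silt A$ to the set of two-term simple-minded collections.

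Write the sum of these simple objects as $X_T\oplus Y_T[1]$ with $X_T,Y_T\in\modC_A$. Then $\cT_T$ is the smallest torsion class containing $X_T$, and $\cF_T$ is the smallest torsion-free class containing $Y_T$.
\end{theorem}

We number the indecomposable summands $T_i$ of $T$ and the simple objects $L_j$ so that $\Hom(T_i,L_j)\neq0$ exactly when $i=j$. It follows that
\begin{equation}\label{dual}
C(T)=\{\theta\mid \theta(L_j)\geq0\text{ for all }j\}.
\end{equation}

\section{Quotients by a negligible ideal}\label{sec:main}

Let $I\subseteq\rad(A)$ be an ideal and put $B=A/I$. We identify the Grothendieck groups of $A$ and $B$, and view $\modC_B$ as a subcategory of $\modC_A$. The reduction $\bar T=T\otimes_AB$ of a two-term complex $T$ has the same $g$-vector as $T$. If $T$ is rigid, then so is $\bar T$ by \eqref{falpha}, and if $T$ generates, then so does $\bar T$. Deleting repeated summands therefore gives a map
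\[
\pi\colon\silt A\to\silt B.
\]
By construction and by Theorem~\ref{chambers}(1),
\begin{equation}\label{restrict}
C^\circ(T)\subseteq C^\circ(\pi T),\qquad \cT_{\pi T}=\cT_T\cap\modC_B,\qquad \cF_{\pi T}=\cF_T\cap\modC_B .
\end{equation}

\begin{remark}\label{enough}
If $C(U)\subseteq C(T)$ with $U\in\silt B$ and $T\in\silt A$, then $U=\pi T$ and $C(U)=C(T)$, since the open cones are disjoint. For the same reason $T$ is then the only preimage of $U$. So if every $U$ admits such a $T$, then $\Sigma(A)=\Sigma(B)$ and $\pi$ is bijective.
\end{remark}

\begin{lemma}\label{injective}
Suppose that $\pi$ is injective.
\begin{enumerate}
\item $C(T)=C(\pi T)$ for all $T\in\silt A$.
\item In $\modC_A$, the smallest torsion class containing $\cT_{\pi T}$ is $\cT_T$, and the smallest torsion-free class containing $\cF_{\pi T}$ is $\cF_T$.
\item If $E$ is $\theta$-stable for some $\theta\in\overline\Sigma(A)$, then $EI=0$.
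\end{enumerate}
\end{lemma}

\begin{proof}
(1) A boundary point of $C(T)$ lies in $C(T')\subseteq C(\pi T')$ for some $T'\neq T$. As $\pi T'\neq\pi T$, it does not lie in $C^\circ(\pi T)$. Thus the connected set $C^\circ(\pi T)$ contains $C^\circ(T)$ and avoids its boundary, so the two are equal.

(2) Suppose that a torsion class $\mathcal U\subsetneq\cT_T$ contains $\cT_{\pi T}$. Theorem~\ref{basic}(4) gives $T'$ with $\cT_{\pi T}\subseteq\cT_{T'}\subsetneq\cT_T$. Intersecting with $\modC_B$ yields $\pi T'=\pi T$, a contradiction. The torsion-free case follows in the same way from the other half of Theorem~\ref{basic}(4).

(3) The submodules of $E$ have only finitely many classes in the Grothendieck group. Hence there are $T\in\silt A$ and $\theta'\in C^\circ(T)$, close to $\theta$, such that
\[
\theta'(V)<0<\theta'(E/V)\qquad\text{for all submodules }0\neq V\subsetneq E.
\]
There is no $\theta'$-stable module, so $\theta'(E)\neq0$.

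Suppose $\theta'(E)>0$. Then $E$ lies in $\cT_{\theta'}=\cT_T$, and none of its non-zero proper submodules does. The torsion class $\{X\mid\Hom_A(X,E)=0\}$ does not contain $\cT_T$, so by (2) it does not contain $\cT_{\pi T}$. Choose a non-zero map $X\to E$ with $X\in\cT_{\pi T}$. Its image lies in $\cT_T$ and therefore equals $E$. So $E$ is a quotient of a $B$-module.

If $\theta'(E)<0$, then $E$ lies in $\cF_T$, and none of its non-zero proper quotients does. The dual argument embeds $E$ into a module in $\cF_{\pi T}$. In both cases $EI=0$.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\pi$ is bijective.
\item[(b)] $\Sigma(A)=\Sigma(B)$.
\item[(c)] For every $\theta\in\overline\Sigma(B)$, the ideal $I$ annihilates all $\theta$-stable $A$-modules.
\item[(d)] For every integral $\theta$, if there is a $\theta$-stable $A$-module, then there is a $\theta$-stable $B$-module.
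\item[(e)] $\Ext^1_A(X_U,Y_U)=0$ for all $U\in\silt B$.
\end{enumerate}
In this case we call $I$ \emph{negligible}. Reduction modulo $I$ is then a bijection on isomorphism classes of two-term rigid complexes, preserving $g$-vectors and indecomposability. Moreover $\pi$ is an isomorphism of posets, and hence of mutation quivers.
\end{theorem}

\begin{proof}
By Lemma~\ref{injective}(1) and Remark~\ref{enough}, (a) and (b) are equivalent. Together they imply (c) by Lemma~\ref{injective}(3).

(c)$\Rightarrow$(d). If $\theta$ is integral and admits no stable $B$-module, then $\theta\in\overline\Sigma(B)$ by Theorem~\ref{chambers}(2). By (c) it admits no stable $A$-module either.

(d)$\Rightarrow$(b). Let $U\in\silt B$. By (d) and Theorem~\ref{chambers}, each rational point of $C^\circ(U)$ lies in $C^\circ(T)$ for some $T\in\silt A$. Fix one such $T$. Then $C^\circ(T)\subseteq C^\circ(U)$ by \eqref{restrict}. If the inclusion were strict, the boundary of $C(T)$ would meet the connected open set $C^\circ(U)$. Since $C(T)$ is a rational cone, it would do so in a rational point. But a boundary point of $C(T)$ lies in no $C^\circ(T')$ with $T'\in\silt A$. Hence $C(T)=C(U)$, and Remark~\ref{enough} applies.

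(b)$\Rightarrow$(e). Let $L_1,\dots,L_l$ be the simple-minded collection of $U$, and choose $T$ with $C(T)=C(U)$. After renumbering, $T_i$ and $U_i$ have the same $g$-vector, so $\bar T_i\cong U_i$. By adjunction,
\[
\Hom_{\mathcal D^b(\modC_A)}(T_i,L_j[m])\cong\Hom_{\mathcal D^b(\modC_B)}(U_i,L_j[m]),
\]
which vanishes unless $i=j$ and $m=0$. Thus the $L_j$ lie in $\mathcal H_T$, and no two of them share a composition factor there. So $\Hom_{\mathcal D^b(\modC_A)}(L_i,L_j)=0$ for $i\neq j$. In particular $\Ext^1_A(X_U,Y_U)=0$.

(e)$\Rightarrow$(b). Regard the collection $L_1,\dots,L_l$ of $U$ as lying in $\mathcal D^b(\modC_A)$. The thick subcategory it generates contains all $B$-modules, hence all simple $A$-modules, and so is the whole category. If $L_i$ is a module and $L_j$ is a shifted module, then $\Hom(L_i,L_j)=0$ by (e). Every other space $\Hom(L_i,L_j[m])$ with $m\leq0$ either vanishes for degree reasons or consists of module homomorphisms, so it is the same over $A$ and over $B$. The $L_j$ therefore form a two-term simple-minded collection over $A$. By \eqref{dual}, the corresponding $T\in\silt A$ satisfies $C(T)=C(U)$, and Remark~\ref{enough} applies.

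Now assume that these conditions hold. By Theorem~\ref{basic}, $g$-vectors identify the two-term rigid complexes with the lattice points of the fan, and the indecomposable ones with the primitive generators of its rays. This proves the assertion on rigid complexes. The map $\pi$ preserves the order by \eqref{restrict}. Conversely, $\cT_{\pi T}\subseteq\cT_{\pi T'}$ implies $\cT_T\subseteq\cT_{T'}$ by Lemma~\ref{injective}(2).
\end{proof}

When $B$ is $\tau$-tilting finite, (e) is a finite test. In general it has the following consequences. The second is related to known criteria for inducing silting complexes along a ring homomorphism, see \cite{Br}.

\begin{corollary}\label{tensor}\leavevmode
\begin{enumerate}
\item $I$ is negligible in $A$ if and only if $I/I^2$ is negligible in $A/I^2$.
\item For $U\in\silt B$, the functor $-\otimes_AI$ maps $\cT_U$ into itself if and only if $\Hom_B(X_U\otimes_AI,Y_U)=0$. If this holds for all $U$, then $I$ is negligible. The converse is true if the algebra homomorphism $A\to B$ splits.
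\end{enumerate}
\end{corollary}

\begin{proof}
An extension of two $B$-modules is annihilated by $I^2$, so (1) follows from (e).

For (2), note that $-\otimes_AI$ is a right exact endofunctor of $\modC_B$. Hence the $B$-modules $Z$ with $Z\otimes_AI\in\cT_U$ form a torsion class, and the first claim follows from Theorem~\ref{smc}. Given an exact sequence $0\to Y_U\to E\to X_U\to0$ of $A$-modules, multiplication in $E$ induces a map $X_U\otimes_AI\to Y_U$. If this map is zero, then $E$ is a $B$-module, and the sequence splits because $\Ext^1_B(X_U,Y_U)=0$. This gives (e).

Conversely, let $A=B\oplus I$ with $B$ a subalgebra. Any $\varphi\colon X_U\otimes_AI\to Y_U$ makes $X_U\oplus Y_U$ into an extension of $A$-modules via
\[
(x,y)(b+i)=(xb,\ yb+\varphi(x\otimes i)).
\]
If (e) holds, this extension splits. It is then annihilated by $I$, so $\varphi=0$.
\end{proof}

\begin{remark}
Let $\Lambda$ be a module-finite algebra over a complete local noetherian ring with maximal ideal $\mathfrak m$. By \cite[Theorem 1.5]{Kim}, reduction gives an isomorphism of posets $\silt\Lambda\cong\silt(\Lambda/\mathfrak m\Lambda)$. Apply this to $\Lambda$ and to $\Lambda/I$, where $I\subseteq\rad(\Lambda)$. We find that $\silt\Lambda\to\silt(\Lambda/I)$ is an isomorphism if and only if the image of $I$ in $\Lambda/\mathfrak m\Lambda$ is negligible. So Theorem~\ref{main} settles the question in Kimura's setting too.
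\end{remark}

\section{Stable modules and normal elements}

Recall that $\Ist(A)$ is the intersection of the annihilators of all stable modules. Simple modules are stable, so $\Ibr(A)\subseteq\Ist(A)\subseteq\rad(A)$.

\begin{theorem}\label{dense}
Every ideal $I\subseteq\Ist(A)$ is negligible. If $\Sigma(A/I)$ is dense, the converse holds. If $\Sigma(A)$ is dense, then $\Ist(A)$ is the largest negligible ideal, and $\pi$ is bijective whenever it is injective.
\end{theorem}

\begin{proof}
The first two claims follow from Theorem~\ref{main}(c). If $\Sigma(A)$ is dense and $\pi$ is injective, then $I\subseteq\Ist(A)$ by Lemma~\ref{injective}(3).
\end{proof}

The $g$-fan is dense for $\tau$-tilting finite algebras \cite{DIJ} and for tame algebras over an algebraically closed field \cite{PY}. The next theorem applies to all algebras, and its hypothesis can be checked on a presentation by quiver and relations.

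\begin{theorem}\label{normal}
Let $e_1,\dots,e_r$ be primitive orthogonal idempotents with sum $1$. Let $z_1,\dots,z_m\in\rad(A)$ commute with all $e_i$, and suppose that each $z_j$ is normal in $A/(z_1,\dots,z_{j-1})$. Then $(z_1,\dots,z_m)\subseteq\Ist(A)$. In particular, every ideal contained in $(z_1,\dots,z_m)$ is negligible.
\end{theorem}

\begin{proof}
Let $X$ be $\theta$-stable. By induction it is enough to show that $Xz=0$ for a normal element $z\in\rad(A)$ commuting with the $e_i$. Since $zA=Az$, both $Xz$ and $V=\{x\in X\mid xz=0\}$ are submodules. Multiplication by $z$ need not be $A$-linear, but it restricts to a $k$-linear endomorphism of $Xe_i$ with kernel $Ve_i$ and image $Xze_i$. The weight $\theta$ is a linear combination of the functions $M\mapsto\dim_kMe_i$, so
\[
\theta(V)+\theta(Xz)=\theta(X)=0 .
\]
As $z$ is nilpotent, $V\neq0$ and $Xz\neq X$. If $Xz\neq0$, then both submodules are non-zero and proper, so both terms on the left are negative. This is impossible.
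\end{proof}

For instance, if $\sigma$ is an automorphism of $B$ fixing the $e_i$, then $B[t;\sigma]/(t^m)$ has the same $g$-fan and mutation quiver as $B$. The condition on the idempotents cannot be dropped: the arrow in the path algebra of $1\to2$ is normal, and the ideal it generates is not negligible.

\begin{example}\label{gentle}
Let $A$ be the gentle algebra with arrows $a,b\colon1\to2$ and $c\colon2\to1$, and relations $ca=bc=0$. For $z=ac+cb$ we have
\[
zA=\operatorname{span}_k\{ac,\ cb,\ acb\}=Az .
\]
By Theorem~\ref{normal}, the ideal $\rad^2(A)=(z)$ lies in $\Ist(A)$. Equality holds, because the indecomposable modules of length two are stable and their common annihilator is $\rad^2(A)$.

On the other hand, $M=e_1A/bA$ has basis $e_1,a,ac,acb$. An endomorphism of $M$ sends $e_1$ to an element $\lambda e_1+\mu\,ac$ annihilated by $b$, which forces $\mu=0$. So $M$ is a brick. It is faithful, since every non-zero ideal of $A$ contains $acb$. Thus $\Ibr(A)=0$, and neither \cite{EJR} nor \cite{DIRRT} gives any reduction for $A$.
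\end{example}

\section{Largest negligible ideals}

We now show that the last two assertions of Theorem~\ref{dense} fail without density. We use the fact that an algebra with two simple modules can have many components in its mutation quiver, a phenomenon found in \cite{AHIKM}. In our example a new component appears only when three relations are imposed together.

Two elementary observations will be needed. First,
\begin{equation}\label{quadratic}
s^2+t^2<3st\qquad\text{if }s>0\text{ and }s/2\leq t\leq2s.
\end{equation}
Second, if $\gamma$ is a matrix over $k$ such that every matrix of the same size has the form $g\gamma+\gamma h$, then $\gamma$ has maximal rank. Indeed, each $g\gamma+\gamma h$ maps the kernel of $\gamma$ into its image.

\begin{theorem}\label{nolargest}
Let $A$ be given by an arrow $u\colon1\to2$, loops $x_1,x_2,x_3$ at $1$ and loops $y_1,y_2,y_3$ at $2$, with relations
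\[
x_ix_j=y_iy_j=0\quad\text{for all }i,j,\qquad x_iuy_j=0\quad\text{for }i\neq j .
\]
Put $p_i=x_iuy_i$. Then each ideal $(p_i)$ is negligible, but their sum $I$ is not. More precisely, $\pi\colon\silt A\to\silt(A/I)$ is injective and not surjective.
\end{theorem}

\begin{proof}
The spaces $e_1Ae_1$, $e_2Ae_2$, $e_1Ae_2$ and $e_2Ae_1$ have dimensions $4$, $4$, $10$ and $0$, and $(p_i)=kp_i$. Consider a two-term complex whose terms have no common summand. Either there are no non-zero maps from its first term to its second, in which case it is rigid, or it is an $m\times n$ matrix $\alpha\colon P_2^n\to P_1^m$ over $e_1Ae_2$ with $m,n>0$. If such an $\alpha$ is rigid over $A$, or becomes rigid over some $A/(p_j)$, then counting dimensions in \eqref{falpha} gives $4m^2+4n^2\geq9mn$. Equivalently,
\begin{equation}\label{count}
4(m-n)^2\geq mn .
\end{equation}

\emph{Claim. If \eqref{count} holds and the reduction $\bar\alpha$ modulo $I$ is rigid, then $\alpha$ is rigid.}

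There is an anti-automorphism of $A$ which fixes $u$ and exchanges $x_i$ with $y_i$. So we may assume that $d=m-n\geq0$, and then \eqref{count} gives $d>n/2$. We are free to multiply $\alpha$ by invertible matrices on either side.

Since $f_{\bar\alpha}$ is surjective, the coefficient of $u$ in $\alpha$ is a matrix of rank $n$. We may take it to be the identity matrix $1_n$ with $d$ zero rows below. Let $\beta_i$ be the coefficient of $x_iu$. Left multiplication by $1_m-\sum_i(\beta_i\mid0)\,x_i$ removes these coefficients. Next let $\eta_i$ consist of the first $n$ rows of the coefficient of $uy_i$. Right multiplication by $1_n-\sum_i\eta_iy_i$ removes these rows. We arrive at
\[
\alpha\equiv\begin{pmatrix}1_n\,u\\ \sum_i\gamma_i\,uy_i\end{pmatrix}\pmod I
\]
with $d\times n$ matrices $\gamma_1,\gamma_2,\gamma_3$ over $k$.

Now look at the coefficients of the $uy_i$ in the last $d$ rows of the values of $f_{\bar\alpha}$. Surjectivity shows that every triple of $d\times n$ matrices over $k$ has the form $(g\gamma_i+\gamma_ih)_{i=1,2,3}$. Hence each $\gamma_i$ has maximal rank, and $d^2+n^2\geq3dn$. As $d>n/2$, \eqref{quadratic} gives $d>2n$. So each $\gamma_i$ has a left inverse. For any $m\times d$ matrix $\xi$ over $k$ we have
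\[
(0\mid\xi)\,x_i\cdot\alpha=\xi\gamma_i\,p_i .
\]
Therefore the image of $f_\alpha$ contains all matrices with entries in $I$. Since $f_\alpha$ is surjective modulo $I$, the claim follows.

Let $U\in\silt(A/(p_j))$, with terms chosen as in Theorem~\ref{basic}(1). Lift each indecomposable summand of $U$ to $A$. By \eqref{count} and the claim, the sum of these lifts is rigid. Hence $C(U)\subseteq C(T)$ for some $T\in\silt A$, and $(p_j)$ is negligible by Remark~\ref{enough}.

Next let $T\in\silt A$. Decompose its reduction modulo $I$ into indecomposables and lift each of them to $A$. The sum of the lifts has the same terms and the same reduction as $T$, so it is rigid by \eqref{count} and the claim. Thus $C(\pi T)$ lies in a cone of $\Sigma(A)$, and Remark~\ref{enough} shows that $\pi T$ has only one preimage. So $\pi$ is injective.

Finally, the complex $u\colon P_2\to P_1$ is rigid over $A/I$. By \eqref{count}, no rigid complex over $A$ has $g$-vector $[P_1]-[P_2]$. So $I$ is not negligible, and $\pi$ is not surjective.
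\end{proof}

We say that $I\subseteq\rad(A)$ is \emph{hereditarily negligible} if $(I+J)/J$ is negligible in $A/J$ for every proper ideal $J$. For an integral weight $\theta$, let $\mathcal A_\theta$ be the set of annihilators of $\theta$-stable modules, ordered by inclusion. Define
\[
\Iher(A)=\bigcap_{\theta\in K_0(\projC_A)}\ \bigcap_{J\text{ maximal in }\mathcal A_\theta}J .
\]
This ideal contains $\Ist(A)$. Taking $\theta=0$ shows that it lies in $\rad(A)$.

\begin{theorem}\label{hereditary}
An ideal $I$ is hereditarily negligible if and only if $I\subseteq\Iher(A)$.
\end{theorem}

\begin{proof}
Every integral weight of $A/J$ is the restriction of one of $A$. So by Theorem~\ref{main}(d), $I$ is hereditarily negligible exactly when the following holds for all $\theta$ and $J$: if some member of $\mathcal A_\theta$ contains $J$, then some member contains $I+J$. For $J$ maximal in $\mathcal A_\theta$ this forces $I\subseteq J$. Conversely, any member containing $J$ lies in a maximal one, and that one contains $\Iher(A)+J$.
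\end{proof}

One cannot replace $\Iher(A)$ by $\Ist(A)$ in this theorem.

\begin{example}\label{strict}
Let $K$ be the path algebra with three arrows $a,b,c\colon1\to2$. Form $A$ by adding loops $x_1,x_2$ at $1$ and a loop $y$ at $2$, with relations
\[
x_ix_j=y^2=x_ia=x_ib=cy=0,\qquad x_1c=ay,\qquad x_2c=by .
\]
Let $I=(x_1,x_2,y)$, so that $A/I=K$. Define a module $E$ with basis $v_1,v_2,v$ at vertex $1$ and $w,w'$ at vertex $2$. The non-zero actions of arrows on this basis are
\[
v_1a=v_2b=w,\qquad v_1x_1=v_2x_2=v,\qquad vc=wy=w' .
\]
A submodule containing an element of $Ee_1\setminus kv$ contains $v$, $w$ and $w'$. So the non-zero proper submodules have dimension vectors $(0,1)$, $(0,2)$, $(1,1)$, $(1,2)$ and $(2,2)$. Thus $E$ is stable for $2[P_1]-3[P_2]$, and $I\not\subseteq\Ist(A)$.

We show that $I$ is hereditarily negligible by checking the condition of Corollary~\ref{tensor}(2). Let $J$ be a proper ideal, $B=A/(I+J)$ and $U\in\silt B$. Choose an integral $\theta\in C^\circ(U)$. For $X\in\cT_U$ put $Z=X\otimes_A(I+J)/J$. Then
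\begin{gather*}
Ze_1=X\otimes x_1+X\otimes x_2,\qquad Ze_2=X\otimes y,\\
Za=Zb=0,\qquad Zc=(Xa+Xb)\otimes y,\qquad Xc\otimes y=0 .
\end{gather*}
Hence $Z$ is a direct sum of simple modules and of copies of the two-dimensional module $R$ on which $c$ is the only arrow acting non-trivially. If $Ze_1\neq0$, then $Xe_1\neq0$. If $Ze_2\neq Zc$, then $Xe_2\neq Xa+Xb+Xc$. So every simple quotient of $Z$ is a quotient of $X$, and lies in $\cT_U$.

Suppose that $Z\notin\cT_U$. Then $R$ is a summand of $Z$, and $\theta(S_1)>0\geq\theta(R)$. So $\theta=s[P_1]-t[P_2]$ with $0<s\leq t$. Since $Ze_2\neq0$, we have $Xc\neq Xe_2$. Therefore $X$ has a quotient $X'$ with $X'c=0$, with $\dim_kX'e_2=1$ and with no summand $S_1$. These properties imply $\dim_kX'e_1\leq2$. Now $\theta(X')>0$ forces $\dim_kX'e_1=2$ and $t<2s$. The $B$-module $X'\oplus R$ is then faithful over $K$, so $B=K$. But $\theta$ is the $g$-vector of a rigid complex $P_2^t\to P_1^s$ over $B$, so $s^2+t^2\geq3st$ by \eqref{falpha}. This contradicts \eqref{quadratic}.
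\end{example}

The next example shows that negligibility cannot be expressed by finitely many polynomial equations and inequations in the structure constants. This is so even if $I^2=0$ and $A/I$ is the Kronecker algebra.

\begin{example}\label{constructible}
Let $k=\mathbb C$ and $s\in\mathbb C$. Let $A_s$ be given by arrows $a_1,a_2\colon1\to2$, loops $x_1,x_2$ at $1$ and loops $y_1,y_2$ at $2$, with relations
\[
x_ix_j=y_iy_j=0,\qquad x_ia_j=a_jy_i+s\,a_iy_j\qquad(i,j\in\{1,2\}).
\]
The twelve elements $e_i,a_i,x_i,y_i,a_iy_j$ form a basis, and the structure constants are polynomials in $s$. Let $I_s$ be generated by the loops. Then $B=A_s/I_s$ is the Kronecker algebra, and $A_s\to B$ splits. For a $B$-module $X$ we have
\[
X\otimes_{A_s}I_s=\bigoplus_{i=1}^2\,(Xe_1\otimes x_i\ \oplus\ Xe_2\otimes y_i),\qquad
(v\otimes x_i)a_j=va_j\otimes y_i+s\,va_i\otimes y_j .
\]

The modules $X_U$ and $Y_U$ are sums of preprojective and preinjective modules, so they are defined over $\mathbb Q$. Hence $\Hom_B(X_U\otimes_{A_s}I_s,Y_U)$ is the kernel of a matrix whose entries are rational polynomials in $s$. This kernel vanishes for $s=0$, since $X_U\otimes_{A_0}I_0\cong X_U^2$. It therefore vanishes for every transcendental $s$, and for such $s$ the ideal $I_s$ is negligible by Corollary~\ref{tensor}(2).

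Now let $s=1/n$ with $n$ a positive integer. Let $M$ consist of the forms of degree $n-1$ in $\mathbb C[t_1,t_2]$ at vertex $1$ and those of degree $n$ at vertex $2$, with $a_j$ acting as $t_j$. This is the preprojective module of dimension vector $(n,n+1)$. So $\Fac M$ is a functorially finite torsion class, and its members $Z$ satisfy $(n+1)\dim Ze_1\geq n\dim Ze_2$.

Put $df=\sum_i\partial_if\otimes x_i$ for a form $f$ of degree $n$, and $df=\sum_i\partial_if\otimes y_i$ for a form of degree $n+1$. Euler's identity gives $(df)a_j=d(t_jf)$ when $\deg f=n$. So these elements span a submodule of $M\otimes_{A_s}I_s$ of dimension vector $(n+1,n+2)$. The quotient has dimension vector $(n-1,n)$ and does not lie in $\Fac M$. By Corollary~\ref{tensor}(2), $I_s$ is not negligible.

The set of $s$ for which $I_s$ is negligible is thus infinite with infinite complement, so it is not constructible.
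\end{example}

\section{Blocks of group algebras}

In this section $k$ is algebraically closed of characteristic $p>0$. Let $N$ be a normal $p$-subgroup of a finite group $G$, and let $A$ be a block of $kG$. The kernel of $A\to k[G/N]$ is the nilpotent ideal $I=A\cdot\rad(kN)$. For reductions of this kind obtained from central elements, see \cite[Section 6]{EJR} and \cite{Hi}.

\begin{theorem}\label{blocks}
Suppose that the irreducible Brauer characters of $A$ vanish on all $p$-regular elements outside $C_G(N)$. Then $I\subseteq\Ist(A)$, so $I$ is negligible. Conversely, if $I$ is negligible and $N$ has a complement in $G$, then the irreducible Brauer characters of $A$ have this property.
\end{theorem}

\begin{proof}
Let $C=C_G(N)$, a normal subgroup of $G$. By hypothesis, the irreducible Brauer characters of $A$ remain linearly independent on $C$. Given a weight $\theta$, we can therefore find a linear form $\theta'$ on $K_0(\modC_{kC})_{\mathbb R}$ with $\theta'(M|_C)=\theta(M)$ for all $A$-modules $M$. After averaging, $\theta'$ is invariant under conjugation by $G$.

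Let $X$ be $\theta$-stable. We use the standard Harder--Narasimhan argument. The $kC$-submodules of $X$ on which $\theta'$ attains its maximum are closed under sums, because
\[
\theta'(V+V')+\theta'(V\cap V')=\theta'(V)+\theta'(V').
\]
The largest of them is $G$-invariant, so the maximum is $0$. Hence $\theta'\leq0$ on all $kC$-submodules of $X$, and by filtering also on those of finite direct sums of copies of $X$.

The space $X^N$ of fixed points is a non-zero $A$-submodule of $X$. It is the kernel of the $kC$-linear map
\[
\psi\colon X\to\bigoplus_{n\in N}X,\qquad x\mapsto(x(n-1))_{n\in N}.
\]
So $\theta(X^N)=-\theta'(\operatorname{im}\psi)\geq0$. By stability $X^N=X$, that is, $XI=0$.

For the converse, let $H$ be a complement to $N$ and let $b$ be the identity of $A$. Then $B=A/I$ is a direct factor of $k[G/N]\cong kH$. The homomorphism $kH\to A$, $h\mapsto hb$, restricts on this factor to a splitting of $A\to B$, which is unital because $I$ is nilpotent.

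Let $S$ be a simple $A$-module with Brauer character $\varphi$. The $B$-modules with no composition factor other than $S$ form a functorially finite torsion class. By Corollary~\ref{tensor}(2), this class contains $S\otimes_AI\cong S\otimes_kW$. Here $G$ acts by conjugation on
\[
W=\rad(kN)/\rad^2(kN)\cong k\otimes_{\mathbb F_p}N/\Phi(N).
\]
So the Brauer character $\chi$ of $W$ satisfies $\varphi\chi=\chi(1)\varphi$. If $g$ is $p$-regular and $\varphi(g)\neq0$, then $\chi(g)=\chi(1)$. Thus $g$ acts trivially on $N/\Phi(N)$, and by Burnside's theorem on coprime automorphisms it centralizes $N$.
\end{proof}

\begin{remark}
For the principal block, the hypothesis says that $G/C_G(N)$ is a $p$-group, and negligibility then also follows by iterating \cite{EJR}. For other blocks the hypothesis can be weaker. For example, let $G=P\rtimes(D_8\times H)$, where $p$ is odd, $P$ is a $p$-group and $H$ is a $p'$-group. Suppose that $Z(D_8)$ centralizes $P$ and that $H$ centralizes $N$. The faithful irreducible character of $D_8$ vanishes outside $Z(D_8)$. So Theorem~\ref{blocks} applies to every block on which $Z(D_8)$ acts non-trivially, whatever the action of $D_8/Z(D_8)$ on $N$.
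\end{remark}

\end{document}
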